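\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\title[Free Clark measures from a telescoping sum]{Non-commutative Clark measures from a telescoping sum of squares}
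\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the bijection between the operator-valued free Schur class and the completely positive maps on the free disk operator system. It rests on a closed formula that writes a strictly positive polynomial in the free shift and its adjoint as a finite sum of squares. No dilation, von Neumann inequality or separation theorem is used.

We also give short proofs of the free Clark intertwining formula, and of the description of the canonical colligations of a Drury--Arveson Schur multiplier in terms of its free lifts.
\end{abstract}

\maketitle

\section{Introduction}

In function theory on the unit disk, three kinds of data are interchangeable:
\begin{enumerate}
\item an analytic function $b\not\equiv1$ bounded by one,
\item an analytic function $H$ with $\re H\geq0$,
\item a finite positive measure $\mu$ on the circle, together with a real number $y$.
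\end{enumerate}
They are tied together by
$$\frac{1+b(z)}{1-b(z)}=H(z)=\int\frac{1+z\bar\zeta}{1-z\bar\zeta}\,\mu(d\zeta)+iy,$$
and $\mu$ is the Aleksandrov--Clark measure of $b$. Clark \cite{Clark} used these measures to diagonalize rank-one unitary perturbations of restricted shifts. The substantial step in the correspondence is the construction of $\mu$. The Taylor coefficients of $H$ define a functional on trigonometric polynomials that is non-negative on squares, and one must show that it is non-negative on every positive polynomial. A classical way to do so is to invoke the Fej\'er--Riesz theorem.

Jury and Martin \cite[Theorem 4.6]{JMfree} established the corresponding bijections for operator-valued functions of $d$ non-commuting variables, following work on Drury--Arveson space in \cite{Jury,JM}. Here $b$ becomes a contractive multiplier of the full Fock space, and $\mu$ becomes a completely positive map on the operator system spanned by the products of the left creation operators $L_1,\dots,L_d$ and the adjoints of these products. The Herglotz representation involved goes back to Popescu \cite[Section 5]{Pop09}, who developed it with Berezin and Poisson transforms.

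The substantial step is the same as in the disk, and several ways to take it are known. The shortest we know of dilates the Herglotz kernel to a row isometry \cite{Pop96} and then applies the non-commutative von Neumann inequality \cite{Pop91,Pop99}. The argument of \cite{JMfree} separates a positive element from the cone of sums of squares and forms the GNS representation of the separating functional. The complete contractivity of that representation is the von Neumann inequality again. Pascoe, Passer and Tully-Doyle \cite{PPT} work more generally, with an Agler model and a lurking isometry. Finally, one can appeal to Popescu's Fej\'er--Riesz theorem \cite[Theorem 1.6]{Pop95}. Arora \cite{Arora} reproved that theorem by the Schur complement recursion of Dritschel and Woerdeman \cite{DW}.

Our main aim is to replace these tools by one identity. Let $p$ be a positive invertible matrix polynomial in the operator system, let $t_\alpha$ be the tails of its coefficient sequence, and let $R_j$ be the right creation operators. Then
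$$p=\sum_{\alpha,\beta}(L^\alpha)^*L^\beta\otimes t_\alpha^*\Big(p^{-1}-\sum_jR_jp^{-1}R_j^*\Big)t_\beta .$$
The sum is finite and telescopes, and the operator in parentheses is positive. This yields the full theorem, Theorem \ref{main} below, without constructing any auxiliary Hilbert space or representation. The proof occupies Section \ref{herglotz}.

The ingredients of this identity have one-variable ancestors. Conjugating the shift by $p^{1/2}$ is the device of Lowdenslager used by Rosenblum \cite{Ros}. Products of the form $t^*p^{-1}t$ are known to solve the Riccati equations of spectral factorization; see for example \cite{FKR}. What we add is the observation that, on Fock space, they give a sum of squares directly, with no factorization theory.

Our second aim is to shorten the proofs of the other two principal results of \cite{JMfree}, Theorems 6.3 and 7.13 in the arXiv numbering. In Section \ref{clark} the Clark formula is read off from the product rule for the backward shift. In Section \ref{comm} the theorem on colligations is reduced to multiplication by an explicit unitary. This unitary is a form of the familiar passage between Schur and Herglotz realizations \cite{Agler,BKV}. The theorems are those of \cite{JMfree}, but no result of that paper is used.

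\subsection{Preliminaries}
Fix a Hilbert space $\cH$. Inner products are conjugate linear in the first variable, and identity tensor factors are usually omitted. Let $\F^d$ be the set of words in $1,\dots,d$, with empty word $\emptyset$, length $|\alpha|$ and reversal $\alpha^T$. Write $\cH\{Z\}$ for the formal series $f=\sum Z^\alpha f_\alpha$ with $f_\alpha\in\cH$, and $\cP$ for the polynomials. The square-summable series form the Fock space $F^2_d\otimes\cH$. The pairing $\ip{q}{f}=\sum\ip{q_\alpha}{f_\alpha}$ makes sense for $q\in\cP$ and any series $f$.

The operators $L_j$ and $R_j$ multiply by $Z_j$ on the left and on the right, so
$$L_i^*L_j=R_i^*R_j=\delta_{ij}I,\qquad L_iR_j=R_jL_i.$$
The operators $I$, $L^\gamma$, $(L^\gamma)^*$, $\gamma\neq\emptyset$, on $F^2_d$ are linearly independent. Let $\cT$ be their span. Its norm closure is the \emph{free disk operator system} $\A+\A^*$, and $CP(\A;\cH)$ denotes the completely positive maps from $\A+\A^*$ to $\cL(\cH)$.

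A series $F\in\cL(\cH)\{Z\}$ acts on $\cH\{Z\}$ in two ways:
$$M^L_Ff=\sum_{\alpha,\beta}Z^{\alpha\beta}F_\alpha f_\beta,\qquad M^R_Ff=\sum_{\alpha,\beta}Z^{\beta\alpha}F_\alpha f_\beta .$$
The same formulas define a left and a right product on $\cL(\cH)\{Z\}$. For either product, a series with invertible constant term is invertible, by the geometric series. Transposition, $Z^\alpha\mapsto Z^{\alpha^T}$, is unitary on Fock space and exchanges the two products.

We consider \emph{transpose-conjugate pairs} $F=(F^L,F^R)$, where $F^R=(F^L)^T$. The right member is always multiplied and inverted in the right product, so a formal statement about one member is equivalent to the transposed statement about the other. \emph{In computations we write $F$ for $F^R$, and $M_F$ for $M^R_{F^R}$.} The matrix of $M_F$ is triangular with respect to degree. Its adjoint matrix $M_F^*$ therefore maps $\cP$ into $\cP$, and $\ip{M_F^*q}{f}=\ip{q}{M_Ff}$.

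Let $\Omega$ be the set of $d$-tuples $Z$ of square matrices with row norm $\|Z\|<1$. The row $(Z^\alpha)_{|\alpha|=k}$ has norm at most $\|Z\|^k$. We say that a series $F$ \emph{converges on $\Omega$} if, for some constant $c$,
$$\Big\|\sum_{|\alpha|=k}Z^\alpha\otimes F_\alpha\Big\|\leq c\|Z\|^k;\qquad k\geq0,\ Z\in\Omega.$$
Its sum $F(Z)$ is then a free holomorphic function, and such sums can be multiplied term by term.

\section{Free Herglotz functions and completely positive maps}\label{herglotz}

\begin{defn}
A pair $B$ is a \emph{free Schur pair} if $M_B$ is a contraction on Fock space, or equivalently if $\|M_B^*q\|\leq\|q\|$ for all $q\in\cP$. It is \emph{non-unital} if $I-B^L(Z)$ is invertible for all $Z\in\Omega$.

The \emph{Herglotz kernel} of a pair $H$ is the matrix $\hat K=\frac12(M_H+M_H^*)$, indexed by $\F^d$. It is \emph{positive} if $\ip{f}{\hat Kf}\geq0$ for all $f\in\cP$. A \emph{free Herglotz--Schur pair} is a pair of free holomorphic functions on $\Omega$ with positive Herglotz kernel.
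\end{defn}

The matrix $\hat K$ is the coefficient matrix of the formal right Herglotz kernel of \cite{JMfree}. Both members of a Schur pair converge on $\Omega$, because $M_B$ is contractive on constants and so each column $(B_\alpha)_{|\alpha|=k}$ is a contraction. Until Theorem \ref{main} we treat $H$ as a purely formal series.

\begin{lemma}\label{cayley}
The relation $(I-B)(I+H)=2I$ is a bijection between the Schur pairs $B$ with $I-B_\emptyset$ invertible and the formal pairs $H$ with positive Herglotz kernel.
\end{lemma}

\begin{proof}
The relation matches the series with $I-B_\emptyset$ invertible and the series with $I+H_\emptyset$ invertible. The latter condition holds when $\hat K$ is positive, since then $\re H_\emptyset\geq0$. For matched series, $I-M_B^*$ is a bijection of $\cP$, and $M_H^*(I-M_B^*)=I+M_B^*$. Hence, for $q\in\cP$ and $f=(I-M_B^*)q$,
\begin{equation}\label{energy}
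\ip{f}{\hat Kf}=\re\ip{(I-M_B^*)q}{(I+M_B^*)q}=\|q\|^2-\|M_B^*q\|^2 .
\end{equation}
So $\hat K$ is positive exactly when $B$ is a Schur pair.
\end{proof}

Given $H$, define a linear map $\phi_H:\cT\to\cL(\cH)$ by
\begin{equation}\label{moments}
\phi_H(I)=\re H_\emptyset,\qquad \phi_H((L^\gamma)^*)=\tfrac12H_\gamma,\qquad\phi_H(L^\gamma)=\tfrac12H_\gamma^*;\qquad\gamma\neq\emptyset .
\end{equation}
The product $(L^\alpha)^*L^\beta$ equals $(L^\gamma)^*$ if $\alpha=\beta\gamma$, equals $L^\gamma$ if $\beta=\alpha\gamma$, and vanishes otherwise. The $(\alpha,\beta)$ entry of $M_H$ is $H_\gamma$ if $\alpha=\beta\gamma$, and is zero otherwise. Therefore
\begin{equation}\label{gram}
\hat K_{\alpha,\beta}=\phi_H\big((L^\alpha)^*L^\beta\big).
\end{equation}

\begin{prop}\label{cp}
The kernel $\hat K$ is positive if and only if $\phi_H$ extends to an element of $CP(\A;\cH)$.
\end{prop}

The proof uses the identity announced in the introduction.

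\begin{lemma}\label{sos}
Suppose that
$$p=\sum_\alpha L^\alpha\otimes p_\alpha+\sum_{\alpha\neq\emptyset}(L^\alpha)^*\otimes p_\alpha^*\ \in\ \cT\otimes\C^{n\times n}$$
is positive and invertible. Put
$$t_\alpha:=\sum_\beta Z^\beta p_{\beta\alpha}:\C^n\to F^2_d\otimes\C^n,\qquad Q:=p^{-1}-\sum_{j=1}^dR_jp^{-1}R_j^* .$$
Then $Q\geq0$, only finitely many $t_\alpha$ are non-zero, and
\begin{equation}\label{key}
p=\sum_{\alpha,\beta}(L^\alpha)^*L^\beta\otimes t_\alpha^*Qt_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Since $R_j$ commutes with every $L^\alpha$, we have $R_i^*pR_j=\delta_{ij}p$. Thus the $W_j:=p^{1/2}R_jp^{-1/2}$ are isometries with orthogonal ranges, and
$$Q=p^{-1/2}\Big(I-\sum_j W_jW_j^*\Big)p^{-1/2}\geq0.$$

Clearly $t_\alpha=0$ when $|\alpha|$ exceeds the degree of $p$. Set $g_{\alpha,\beta}:=t_\alpha^*p^{-1}t_\beta$. As $R_j^*t_\alpha=t_{j\alpha}$,
$$t_\alpha^*Qt_\beta=g_{\alpha,\beta}-\sum_jg_{j\alpha,j\beta}.$$
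Because $(L^{i\alpha})^*L^{j\beta}=\delta_{ij}(L^\alpha)^*L^\beta$, the right side of \eqref{key} equals
$$\sum_{\alpha,\beta}(L^\alpha)^*L^\beta\otimes g_{\alpha,\beta}\ -\sum_{\alpha\neq\emptyset,\ \beta\neq\emptyset}(L^\alpha)^*L^\beta\otimes g_{\alpha,\beta}.$$
Only the terms with $\alpha=\emptyset$ or $\beta=\emptyset$ survive. Now $t_\emptyset$ is the restriction of $p$ to the constants, so $g_{\emptyset,\beta}$ is the constant term of $t_\beta$, namely $p_\beta$. Likewise $g_{\alpha,\emptyset}=p_\alpha^*$. The surviving terms therefore add up to $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cp}]
Finite sections of the matrix $[(L^\alpha)^*L^\beta]$ are positive. By \eqref{gram}, complete positivity of $\phi_H$ thus implies positivity of $\hat K$.

Conversely, let $\hat K$ be positive. For $p$ as in Lemma \ref{sos},
$$(\phi_H\otimes\mathrm{id}_n)(p)=\sum_{\alpha,\beta}\hat K_{\alpha,\beta}\otimes t_\alpha^*Qt_\beta=t^*(\hat K\otimes Q)t\geq0,$$
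where $t$ is the finite column $(I_\cH\otimes t_\alpha)_\alpha$ and $\hat K$ is cut down to the corresponding finite section. Taking $p=cI\pm x$, with $x=x^*$ and $c>\|x\|$, shows that $\|\phi_H\otimes\mathrm{id}_n\|\leq2\|\phi_H(I)\|$. So $\phi_H$ extends continuously to $\A+\A^*$. Every positive matrix over $\A+\A^*$ is a norm limit of positive invertible matrices over $\cT$, so the extension is completely positive.
\end{proof}

We can now state and prove the main theorem. The operator $Y$ in it records the imaginary constant that is factored out in \cite{JMfree}.

\begin{thm}\label{main}
The following sets are in bijective correspondence:
\begin{itemize}
\item[(i)] the non-unital free Schur pairs $B$;
\item[(ii)] the free Herglotz--Schur pairs $H$;
\item[(iii)] the pairs $(\phi,Y)$ with $\phi\in CP(\A;\cH)$ and $Y=Y^*\in\cL(\cH)$.
\end{itemize}
The correspondence is given by $Y=\im H_\emptyset$ and, for $Z\in\Omega$ and $ZL^*:=\sum Z_j\otimes L_j^*$,
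\begin{equation}\label{formula}
(I-B^L(Z))^{-1}(I+B^L(Z))=H^L(Z)=(\mathrm{id}\otimes\phi)\big((I-ZL^*)^{-1}(I+ZL^*)\big)+iY.
\end{equation}
The right members are obtained by transposition.
\end{thm}

\begin{proof}
By Proposition \ref{cp} and the density of $\cT$, the map $H\mapsto(\phi_H,\im H_\emptyset)$ is a bijection from the formal pairs with positive kernel onto (iii). For such a pair and $k\geq1$, the terms of degree $k$ in $H^R(Z)$ and $H^L(Z)$ are the images under $2\,\mathrm{id}\otimes\phi_H$ of
$$\sum_{|\alpha|=k}Z^\alpha\otimes(L^\alpha)^*\qquad\text{and}\qquad\sum_{|\alpha|=k}Z^\alpha\otimes(L^{\alpha^T})^*=(ZL^*)^k .$$
Each of these is a row of norm at most $\|Z\|^k$ times a contractive column. So both series converge on $\Omega$, and the formal pairs with positive kernel are exactly the pairs in (ii). Summing over $k$ gives the second equality in \eqref{formula}.

Lemma \ref{cayley} matches (ii) with the Schur pairs for which $I-B_\emptyset$ is invertible. All the series involved converge, so the identities
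$$(I-B^L)(I+H^L)=2I=(I+H^L)(I-B^L)$$
hold at each point of $\Omega$. Hence these Schur pairs are non-unital and satisfy the first equality in \eqref{formula}. Conversely, evaluation at $Z=0$ shows that $I-B_\emptyset$ is invertible for every non-unital pair.
\end{proof}

\begin{defn}
The map $\mu_B:=\phi$ attached to $B$ by Theorem \ref{main} is the \emph{Aleksandrov--Clark map} of $B$.
\end{defn}

\section{The Cauchy transform and the Clark formula}\label{clark}

Fix a non-unital Schur pair $B$, with Herglotz pair $H$ and kernel $\hat K$. Put $M:=M_B$ and $\Delta:=I-B_\emptyset$. We treat the right case; the left case is its transpose.

The space $F^2(\mu_B)$ is the Hausdorff completion of $\cP$ for the form $\ip{f}{\hat Kf}$. Since $\hat K_{i\alpha,j\beta}=\delta_{ij}\hat K_{\alpha,\beta}$, left multiplication by the variables induces a row isometry $\pi=(\pi_1,\dots,\pi_d)$ on it. If $J:\cH\to F^2(\mu_B)$ is the map induced by the inclusion of the constants, then
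\begin{equation}\label{JJ}
J^*\pi^\alpha J=\mu_B(L^\alpha),\qquad I+J^*J=\re(I+H_\emptyset)=\Delta^{-1}+(\Delta^*)^{-1}.
\end{equation}

The \emph{de Branges--Rovnyak space} $\sH^R(B)\subseteq F^2_d\otimes\cH$ is the Hilbert space of series with coefficient kernel $I-MM^*$. Thus $(I-MM^*)\cP$ is dense in it, and
$$\ip{(I-MM^*)q}{f}_{\sH^R(B)}=\ip{q}{f};\qquad q\in F^2_d\otimes\cH,\ f\in\sH^R(B).$$
Write $\hat k_\emptyset^*f:=f_\emptyset$. The \emph{Cauchy transform} and the \emph{weighted Cauchy transform} of $\xi\in F^2(\mu_B)$ are the series
$$\cC\xi:=\sum_\alpha Z^\alpha J^*(\pi^\alpha)^*\xi,\qquad\cF\xi:=(I-M)\cC\xi .$$

\begin{lemma}
The map $\cF$ is a unitary from $F^2(\mu_B)$ onto $\sH^R(B)$.
\end{lemma}

\begin{proof}
On polynomials, $\cC f=\hat Kf$. For $q\in\cP$ and $f=(I-M^*)q$ we get
$$\cF f=\tfrac12\big((I+M)(I-M^*)+(I-M)(I+M^*)\big)q=(I-MM^*)q .$$
By \eqref{energy}, $\cF$ maps a dense subspace isometrically onto a dense subspace. Its unitary extension is still $\cF$, since each coefficient of $\cF\xi$ is continuous in $\xi$.
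\end{proof}

Let $L^*=(L_j^*)_j$ act on all series by $(L_j^*f)_\alpha=f_{j\alpha}$, and put $\mathbf Bh:=L^*(Bh)$ for $h\in\cH$. Operators are applied to $d$-tuples entry by entry.

\begin{thm}[Clark intertwining]\label{clarkthm}
The maps $\mathbf B$ and $L^*|_{\sH^R(B)}$ are bounded with values in $\sH^R(B)^d$, and
\begin{equation}\label{clarkeq}
\cF\pi^*J=\mathbf B\Delta^{-1},\qquad\cF\pi^*\cF^*=L^*|_{\sH^R(B)}+\mathbf B\Delta^{-1}\hat k_\emptyset^* .
\end{equation}
In particular, the last operator is a co-isometry.
\end{thm}

\begin{proof}
By definition, $\cC\pi^*=L^*\cC$. Any series can be written as $g=g_\emptyset+\sum L_jL_j^*g$, and $M$ commutes with each $L_j$. This gives the product rule
\begin{equation}\label{product}
(I-M)L^*g=L^*(I-M)g+\mathbf Bg_\emptyset .
\end{equation}
First take $g=(I-M)^{-1}h=\frac12(I+H)h$ with $h\in\cH$. This differs from $\cC Jh=\frac12(H+H_\emptyset^*)h$ by a constant, and $L^*$ annihilates constants. So \eqref{product} reads $\cF\pi^*Jh=\mathbf B\Delta^{-1}h$.

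Next take $g=\cC\xi$. Then \eqref{product} reads
$$\cF\pi^*\xi=L^*\cF\xi+\mathbf BJ^*\xi,$$
and $(\cF\xi)_\emptyset=\Delta J^*\xi$. This proves \eqref{clarkeq}, and with it the boundedness assertions.
\end{proof}

\begin{remark}
The Gleason equation $\sum Z_j\mathbf B_j=B-B_\emptyset$ determines every coefficient of $\mathbf B$. By \eqref{JJ} and \eqref{clarkeq}, $\mathbf B^*\mathbf B\leq\Delta^*J^*J\Delta=I-B_\emptyset^*B_\emptyset$. Thus $\mathbf B$ is the unique contractive Gleason solution for $B$.
\end{remark}

\section{Free lifts of commutative Schur functions}\label{comm}

Let $b$ be an $\cL(\cH)$-valued Schur multiplier of Drury--Arveson space, with $I-b(z)$ invertible on the unit ball $\B^d$. Put $H_b:=(I-b)^{-1}(I+b)$ and $\Delta:=I-b(0)$. The positive kernels
$$k^b(z,w)=\frac{I-b(z)b(w)^*}{1-zw^*},\qquad K^b(z,w)=\frac{H_b(z)+H_b(w)^*}{2(1-zw^*)}$$
define the spaces $\sH(b)$ and $\sH^+(H_b)$. Let $k_z$ and $K_z$ be the adjoints of evaluation at $z$ on these spaces. Multiplication by $I-b$ is a unitary $G:\sH^+(H_b)\to\sH(b)$, and $G^*k_z=K_z(I-b(z)^*)$.

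Write $z^*f:=(\bar z_jf)_j$. The identity
$$zw^*K^b(z,w)=(K_z-K_0)^*(K_w-K_0)$$
shows that $z^*K_zh\mapsto(K_z-K_0)h$ defines a row partial isometry $V^b$ on $\sH^+(H_b)$, with initial space spanned by the $z^*K_zh$ \cite{JM}. For a row contraction $D$ on $\sH^+(H_b)$, we write $D\supseteq V^b$ if $Dz^*K_z=K_z-K_0$ for all $z$. In that case
\begin{equation}\label{ext}
K_z=(I-Dz^*)^{-1}K_0,\qquad D^*(K_z-K_0)=z^*K_z .
\end{equation}
The second equation holds because $D^*Dv=v$ whenever the contraction $D$ preserves the norm of $v$. It shows that $D$ is determined by $D^*K_0$.

\subsection{Restriction to scalar points}
A Schur pair $B$ is a \emph{free lift} of $b$ if $B(z)=b(z)$ for all $z\in\B^d$. The Aleksandrov--Clark map $\mu_b$ of \cite{Jury,JM} is defined on the closed operator system generated by the $(I-zL^*)^{-1}$, where it is determined by
$$H_b(z)=\mu_b\big((I-zL^*)^{-1}(I+zL^*)\big)+i\im H_b(0).$$
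Comparison with \eqref{formula} shows that a non-unital $B$ lifts $b$ exactly when $\mu_B$ extends $\mu_b$ and $\im H_\emptyset=\im H_b(0)$.

Let $B$ be a lift. It is non-unital by the proof of Theorem \ref{main}, and we use the notation of Section \ref{clark}. For $f\in\sH^R(B)$, let $\rho f$ be the function $z\mapsto f(z)$ on $\B^d$.

\begin{lemma}\label{restrict}
The map $\rho$ is a co-isometry onto $\sH(b)$. The co-isometry $\Gamma:=G^*\rho\cF$ satisfies
\begin{equation}\label{Gamma}
\Gamma^*K_z=(I-\pi z^*)^{-1}J;\qquad z\in\B^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_z:=\sum\bar z^\alpha Z^\alpha\in F^2_d$. Since $(Mf)(z)=b(z)f(z)$, we have $M^*s_zh=s_zb(z)^*h$. The adjoint of evaluation at $z$ on $\sH^R(B)$ is $h\mapsto(I-MM^*)s_zh$, and these maps have Gram kernel $k^b$. Hence $k_zh\mapsto(I-MM^*)s_zh$ extends to an isometry, whose adjoint is $\rho$. Finally,
$$(\Gamma\xi)(z)=(I-b(z))^{-1}(\cF\xi)(z)=(\cC\xi)(z)=J^*(I-z\pi^*)^{-1}\xi,$$
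which is the adjoint form of \eqref{Gamma}.
\end{proof}

In the notation of \cite{JMfree}, $\rho$ is $C_{H^2}$. The range of $\Gamma^*$ is the symmetric subspace $H^2(\mu_B)\simeq H^2(\mu_b)$, and on this subspace $\Gamma$ is the commutative Cauchy transform $\cC_b$. So the row contraction
$$D_B:=(\Gamma\pi_1\Gamma^*,\dots,\Gamma\pi_d\Gamma^*)$$
is the compression of $\pi$ to $H^2(\mu_b)$, conjugated by $\cC_b$.

\subsection{Canonical colligations}
Following \cite{BBFfree,BBF}, the right canonical colligation of the pair $B$ is
$$U_B:=\begin{bmatrix}L^*|_{\sH^R(B)}&\mathbf B\\ \hat k_\emptyset^*&B_\emptyset\end{bmatrix}.$$
A \emph{canonical colligation} for $b$ is a contraction
$$u=\begin{bmatrix}a&\mathbf b\\k_0^*&b(0)\end{bmatrix}:\sH(b)\oplus\cH\to\sH(b)^d\oplus\cH$$
such that $\sum z_j(a_jf)(z)=f(z)-f(0)$ and $\sum z_j\mathbf b_j(z)=b(z)-b(0)$. Since $u$ is a contraction, $a^*$ and $\mathbf b$ are then contractive Gleason solutions for $\sH(b)$ and $b$. Put
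$$\Ad U_B:=(\rho\oplus I)U_B(\rho^*\oplus I).$$
Transposition carries $U_B$ to the left canonical colligation and preserves values at scalar points. So the left colligation has the same image under $\Ad$, and it suffices to consider $U_B$.

\begin{lemma}\label{theta}
Let $E:\cH\to\mathcal K$ satisfy $I+E^*E=\Delta^{-1}+(\Delta^*)^{-1}$. Then
$$\Theta_E(\xi,h):=(\xi-Ev,\ h+v),\qquad v:=\Delta(E^*\xi-h),$$
defines a unitary on $\mathcal K\oplus\cH$. For any lift $B$,
\begin{equation}\label{factor}
U_B=(\cF\pi^*\oplus I)\,\Theta_J\,(\cF^*\oplus I).
\end{equation}
\end{lemma}

\begin{proof}
With $Wh:=(Eh,-h)$ we have $\Theta_E=I-W\Delta W^*$ and
$$\Delta^*W^*W\Delta=\Delta+\Delta^*=\Delta W^*W\Delta^*.$$
Hence $\Theta_E$ is unitary. By \eqref{JJ} we may take $E=J$. Then \eqref{clarkeq} gives
$$\cF\pi^*(\xi-Jv)=L^*\cF\xi+\mathbf Bh,\qquad h+v=(\cF\xi)_\emptyset+B_\emptyset h,$$
which is \eqref{factor}.
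\end{proof}

Since $K_0^*K_0=\re H_b(0)$, we may also take $E=K_0$. In imitation of \eqref{factor}, define
$$u[D]:=(GD^*\oplus I)\,\Theta_{K_0}\,(G^*\oplus I).$$

\begin{thm}\label{coll}
Let $b$ be as above.
\begin{itemize}
\item[(a)] The map $D\mapsto u[D]$ is a bijection from the row contractions $D\supseteq V^b$ onto the canonical colligations for $b$. The upper entries of $u[D]$ are given by
$$\mathbf b=GD^*K_0\Delta,\qquad ak_z=z^*k_z-\mathbf b\,b(z)^*.$$
\item[(b)] If $B$ is a free lift of $b$, then $D_B\supseteq V^b$ and $\Ad U_B=u[D_B]$.
\item[(c)] For each $D\supseteq V^b$ there is a unique lift $B[D]$ with $\mu_{B[D]}(L^\alpha)=K_0^*D^\alpha K_0$ for all $\alpha$. It satisfies $D_{B[D]}=D$.
\end{itemize}
Consequently, $\Ad$ maps the canonical colligations of the lifts of $b$ onto the canonical colligations for $b$, and it is a bijection when restricted to the $U_{B[D]}$. Moreover, $\Ad U_B=u[D]$ if and only if the compression of $\pi$ to $H^2(\mu_b)$ is $\cC_b^*D\cC_b$.
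\end{thm}

\begin{proof}
(a) Pairing with an arbitrary vector $(f,h')$ shows that a contraction $u$ is canonical if and only if
\begin{equation}\label{canon}
u^*(z^*k_zh,\,h)=(k_zh,\,b(z)^*h);\qquad z\in\B^d,\ h\in\cH .
\end{equation}
Put $g:=(I-b(z)^*)h$, so that $G^*k_zh=K_zg$. Then
$$\Delta\big(K_0^*K_zg-b(z)^*h\big)=(I-b(0)b(z)^*)h-(I-b(0))b(z)^*h=g,$$
and hence
\begin{equation}\label{thetaK}
\Theta_{K_0}(K_zg,\,b(z)^*h)=((K_z-K_0)g,\,h).
\end{equation}
Any contraction $u$ is uniquely of the form $(G\oplus I)X^*\Theta_{K_0}(G^*\oplus I)$ with $X$ a contraction. By \eqref{thetaK}, condition \eqref{canon} becomes
$$X(z^*K_zg,\,h)=((K_z-K_0)g,\,h).$$
At $z=0$ this says that $X$ fixes $0\oplus\cH$ pointwise. As $X$ is a contraction, this is equivalent to $X=D\oplus I$ for a row contraction $D$. Since $g$ ranges over all of $\cH$, the remaining conditions say exactly that $D\supseteq V^b$.

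The formula for $\mathbf b$ follows from $\Theta_{K_0}(0,h)=(K_0\Delta h,b(0)h)$. By \eqref{thetaK} and \eqref{ext}, $u[D](k_zh,b(z)^*h)=(z^*k_zh,h)$, which is the formula for $a$.

(b) By \eqref{Gamma}, $J=\Gamma^*K_0$ and
$$D_Bz^*K_z=\Gamma\pi z^*(I-\pi z^*)^{-1}J=\Gamma(\Gamma^*K_z-J)=K_z-K_0 .$$
From $J=\Gamma^*K_0$ and $\Gamma\Gamma^*=I$ we also get $\Theta_J(\Gamma^*\oplus I)=(\Gamma^*\oplus I)\Theta_{K_0}$. Now \eqref{factor} and $\rho\cF=G\Gamma$ give
$$\Ad U_B=(G\Gamma\pi^*\oplus I)\,\Theta_J\,(\Gamma^*G^*\oplus I)=(GD_B^*\oplus I)\,\Theta_{K_0}\,(G^*\oplus I)=u[D_B].$$

(c) The linear series $\Lambda:=\sum Z_jD_j^*$ is a Schur series, because $M_\Lambda^*M_\Lambda=I\otimes\sum D_jD_j^*\leq I$. Its right Cayley transform is $I+2\sum_{\alpha\neq\emptyset}Z^\alpha(D^\alpha)^*$, so $\mu_\Lambda(L^\alpha)=D^\alpha$. By Theorem \ref{main}, $\phi_D:=K_0^*\mu_\Lambda(\cdot)K_0$ is completely positive.

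A lift with Aleksandrov--Clark map $\phi_D$ must be the pair $B=B[D]$ corresponding to $(\phi_D,\im H_b(0))$. This pair is indeed a lift, since \eqref{formula} and \eqref{ext} give
$$H(z)=2K_z^*K_0-K_0^*K_0+i\im H_b(0)=H_b(z).$$
Finally, by \eqref{Gamma} and \eqref{ext},
$$K_z^*(D_B)_j^*K_0=J^*(I-z\pi^*)^{-1}\pi_j^*J=\sum_\alpha z^\alpha\phi_D(L^{j\alpha})^*=K_z^*D_j^*K_0$$
for all $z$ and $j$. Thus $D_B^*K_0=D^*K_0$, and therefore $D_B=D$.

The concluding assertions follow by combining (a), (b) and (c).
\end{proof}

\end{document}
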